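\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Three tiles suffice: a short proof of fast repetitivity\\ in non-rectifiable Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhat and Dymond constructed Delone sets in $\R^d$, $d\ge2$, that are not bi-Lipschitz equivalent to $\Z^d$ and have repetitivity function $r(\log r)^{2/d+o(1)}$. We give a short proof using three tiles at each scale. It is self-contained: the results of Burago and Kleiner quoted in the original proof are replaced by a direct argument. A small change to the construction lowers the exponent to any $q>1/d$, which shows that $1/d$ is the critical exponent.
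\end{abstract}

\section{Introduction}

Throughout, $d\ge2$. A \emph{Delone set} is a uniformly discrete, relatively dense set $X\subset\R^d$. It is \emph{rectifiable} if there is a bi-Lipschitz bijection $X\to\Z^d$. A non-decreasing function $R$ is a \emph{repetitivity function} for $X$ if for all $r>0$ and $x,y\in\R^d$ there is $w\in\R^d$ with
\[
B(x+w,r)\subset B(y,R(r))\quad\text{and}\quad X\cap B(x+w,r)=(X\cap B(x,r))+w .
\]
We say that $X$ \emph{encodes} a function $\rho$ on $[0,1]^d$ if there are maps $\varphi_n(x)=z_n+L_nx$ with $L_n\to\infty$ such that
\begin{equation}\label{encode}
\mu_n(E):=L_n^{-d}\,\#\bigl(X\cap\varphi_n(E)\bigr)\longrightarrow\int_E\rho
\end{equation}
for every box (product of intervals) $E\subset[0,1]^d$. Continuous functions are uniform limits of step functions, so \eqref{encode} gives the weak convergence $\mu_n\rightharpoonup\rho\,dx$ required in \cite[Definition~1.1]{BD}.

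\paragraph{Known results.}
Non-rectifiable Delone sets were found by Burago and Kleiner \cite{BK} and McMullen \cite{McM}, and repetitive ones by Cortez and Navas \cite{CN}; see the survey \cite{SS}. In the other direction, Aliste-Prieto, Coronel and Gambaudo \cite{ACG} proved that $R(r)=O(r)$ implies rectifiability. Inoquio-Renteria and Viera \cite[Theorem~B]{IV} extended this to $R(r)=O(r(\log r)^q)$ with $q<1/d$. The best known construction is the following.

\begin{theorem}[Bhat and Dymond {\cite[Theorems 1.4 and 1.5]{BD}}]\label{main}
\leavevmode
\begin{itemize}
\item[(a)] Every measurable $\rho\colon[0,1]^d\to[\frac43,\frac53]$ is encoded by a Delone set with a repetitivity function satisfying
\begin{equation}\label{rate}
R(r)=o\Bigl(r\Bigl(\frac{\log r}{\log\log r}\Bigr)^{q}\Bigr)\qquad\text{for every }q>2/d .
\end{equation}
\item[(b)] There is a non-rectifiable Delone set in $\R^d$ satisfying \eqref{rate}.
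\end{itemize}
\end{theorem}

To my knowledge, the proof in \cite{BD} is the only one so far. For (a) it builds ``palettes'' with unboundedly many tiles of finely graded densities, so that individual tiles can match the local averages of $\rho$. For (b) it uses two results of \cite{BK}: some density is not the Jacobian of a bi-Lipschitz map, and a set encoding such a density is non-rectifiable.

\paragraph{What is new.}
Sections \ref{tiles} and \ref{nonrect} give a complete and much shorter proof of Theorem~\ref{main}. Graded densities are unnecessary, because \eqref{encode} only sees averages over many tiles. We use a light tile, a dark tile, and a halftone picture of $\rho$ printed with the light and dark tiles of the previous level. For (b) we write down an explicit density and count points directly, with no Jacobians, topology or iteration over scales. Beyond elementary measure theory, we use only the Arzel\`a--Ascoli theorem and the fact that real-valued Lipschitz functions have Lipschitz extensions.

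Section~\ref{sharp}, which is not needed for Theorem~\ref{main}, improves the exponent.

\begin{theorem}\label{better}
Let $q>1/d$. Every measurable $\rho\colon[0,1]^d\to[\frac43,\frac53]$ is encoded by a Delone set with $R(r)=O(r(\log r)^q)$, and there is a non-rectifiable Delone set with this bound.
\end{theorem}

This closes the gap between the exponents $1/d$ and $2/d$ left open at the end of \cite{BD}. The first assertion fails for $q=1/d$ by \cite[Theorem~1.6]{BD}, and the second fails for $q<1/d$ by \cite{IV}. We do not decide the second assertion at $q=1/d$.

\paragraph{Borrowed ideas.}
The unit cubes with one or two points, and the catalogue of all $2\times\dots\times2$ arrays, are taken from \cite{BD}. Hierarchies with a summable proportion of exceptional blocks go back to Oxtoby \cite{Ox}. The halftone rule is one-dimensional error diffusion (compare \cite{FS}). Thin checkerboards along stretched segments are due to Burago and Kleiner \cite{BK}, and the use of an almost maximally stretched segment to McMullen \cite{McM}. Lemma~\ref{translate} is a qualitative form of their arguments; for quantitative forms see \cite[Section~3]{DKK} and \cite[Section~3]{H}.

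\section{Three tiles: proof of Theorem \ref{main}(a)}\label{tiles}

Let $m=3^{2^d}$ and $M=2^dm$. Put $L_0=1$ and, for $n\ge1$,
\[
K_n=\bigl\lceil \kappa\, n^{1/d}\log(n+2)\bigr\rceil,\qquad L_n=K_nL_{n-1},
\]
where $\kappa\ge2m$ is so large that $M\sum_{n\ge1}K_n^{-d}\le\frac13$. The series converges because $d\ge2$.

\paragraph{Construction.}
For each $n\ge0$ we define three \emph{$n$-tiles} $A_n,B_n,H_n$. Each is a cube of side $L_n$ with finitely many marked interior points, considered up to translation. Let $A_0=H_0$ be a unit cube with one point, and $B_0$ a unit cube with two points. For $n\ge1$, each $n$-tile is a $K_n\times\dots\times K_n$ array of $(n-1)$-tiles, made in two steps.

\begin{enumerate}
\item Fill $A_n$ with copies of $A_{n-1}$, and $B_n$ with copies of $B_{n-1}$.

For $H_n$, identify the positions of the array with the $K_n^d$ cells of side $1/K_n$ in $[0,1]^d$, and give each cell $S$ the \emph{quota} $L_n^d\int_S\rho$. Fill each row parallel to $e_1$ from left to right, keeping track of its \emph{surplus}: the number of points placed so far in the row, minus the quotas of the cells already filled in the row. Use $A_{n-1}$ next if the surplus is positive, and $B_{n-1}$ otherwise.

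\item Put all $m$ possible $2\times\dots\times2$ arrays of $A_{n-1},B_{n-1},H_{n-1}$ side by side. This gives a $2m\times2\times\dots\times2$ array with $M$ entries, the \emph{catalogue}. Overwrite one corner of each of $A_n,B_n,H_n$ with the catalogue.
\end{enumerate}

The array $A_n$ has an entry $A_{n-1}$ that does not touch its boundary. Use these entries to place the tiles so that $A_0\subset A_1\subset\cdots$. They exhaust $\R^d$; let $X$ be the set of all their marked points. For every $n$, subdividing them shows that $X$ is the set of marked points of a cubical grid of $n$-tiles. The case $n=0$ shows that $X$ is a Delone set.

\paragraph{Repetitivity.}
Given $r>0$, let $n\ge0$ be least with $2r\le L_n$. Any ball $B(x,r)$ lies in a $2\times\dots\times2$ array of $n$-tiles of the grid. This array occurs in every $(n+1)$-tile, in particular in one containing a given point $y$. So $R(r)=\sqrt d\,L_{n+1}$ is a repetitivity function. For large $r$ we have $2^{n-1}\le L_{n-1}<2r$. Hence $n=O(\log r)$ and
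\[
R(r)\le2\sqrt d\,r\,K_nK_{n+1}=O\bigl(r(\log r)^{2/d}(\log\log r)^2\bigr),
\]
which implies \eqref{rate}.

\paragraph{Encoding.}
Let $a_n$ and $b_n$ be the numbers of points per unit volume in $A_n$ and $B_n$, so that $a_0=1$ and $b_0=2$. Every tile has between $1$ and $2$ points per unit volume, and the catalogue occupies a fraction $MK_n^{-d}$ of an $n$-tile. Thus $a_n\le a_{n-1}+MK_n^{-d}$ and $b_n\ge b_{n-1}-MK_n^{-d}$, and therefore
\begin{equation}\label{gap}
a_n\le\tfrac43\le\rho\le\tfrac53\le b_n\qquad\text{for all }n.
\end{equation}
Consequently, in a row of $H_n$, placing $A_{n-1}$ changes the surplus by an amount in $[-L_{n-1}^d,0]$, and placing $B_{n-1}$ changes it by an amount in $[0,L_{n-1}^d]$. By the filling rule, the surplus stays in $[-L_{n-1}^d,L_{n-1}^d]$.

The tile $H_n$ occurs in $X$, in the catalogue of $A_{n+1}$. Let $\varphi_n$ map $[0,1]^d$ onto such a copy. The bound on the surplus gives $|\mu_n(E)-\int_E\rho|\le2K_n^{-d}$ whenever $E$ is a run of consecutive cells in one row, outside the catalogue. Any box $E\subset[0,1]^d$ consists of at most $K_n^{d-1}$ such runs, together with parts of $O(K_n^{d-1})$ cells that meet $\partial E$ or lie in the catalogue. Each cell has mass at most $2K_n^{-d}$ for both $\mu_n$ and $\rho\,dx$. Hence $|\mu_n(E)-\int_E\rho|=O(1/K_n)\to0$, and $X$ encodes $\rho$. \qed

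\section{Non-rectifiability: proof of Theorem \ref{main}(b)}\label{nonrect}

By part (a), it suffices to find a measurable $\rho_*\colon[0,1]^d\to[\frac43,\frac53]$ that no rectifiable Delone set encodes.

Fix a dense sequence $(y_k)_{k\ge0}$ in $[0,1]^{d-1}$, and closed axis-parallel cubes $P_k\subset[0,1]^{d-1}$ of side $4^{-k}$ with $y_k\in P_k$. Cut the tube $[0,1]\times P_k$ into $4^k$ cubes of side $4^{-k}$, called \emph{$k$-cubes}. Every open ball in $[0,1]^d$ contains $k$-cubes for arbitrarily large $k$.

Since $d\ge2$, the volumes satisfy $\sum_{j>k}|P_j|\le\frac13|P_k|$. In particular, for almost every $y\in P_0=[0,1]^{d-1}$ there is a largest index $k(y)$ with $y\in P_{k(y)}$. For the remaining $y$ put $k(y)=0$. Define
\[
\rho_*(x_1,y)=\begin{cases}4/3&\text{if $\lfloor4^{k(y)}x_1\rfloor$ is even,}\\ 5/3&\text{otherwise.}\end{cases}
\]
We have $k(y)=k$ on at least two thirds of $P_k$. So any two adjacent $k$-cubes $C$ and $C'=C+he_1$, where $h=4^{-k}$, satisfy
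\begin{equation}\label{contrast}
\Bigl|\int_C\rho_*-\int_{C'}\rho_*\Bigr|\ge\frac13\Bigl(\frac23-\frac13\Bigr)h^d=\frac{h^d}9 .
\end{equation}
On the other hand, every Lipschitz map treats some such pair almost identically.

\begin{lemma}\label{translate}
Let $g\colon[0,1]^d\to\R^d$ be Lipschitz and let $\delta>0$. Then for some $k$ there are adjacent $k$-cubes $C$ and $C'=C+he_1$, and a vector $v\in\R^d$, such that
\[
|g(x+he_1)-g(x)-v|\le\delta h\qquad\text{for all }x\in C .
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the supremum of $|g(x+\ell e_1)-g(x)|/\ell$ over all $\ell>0$ and $x$ for which it is defined, and let $\varepsilon>0$. By continuity there are a unit vector $u$, a dyadic rational $\ell>0$, and an open ball $U$ with $U,\,U+\ell e_1\subset[0,1]^d$, such that
\[
\langle g(x+\ell e_1)-g(x),u\rangle>(\lambda-\varepsilon)\ell\qquad\text{for all }x\in U .
\]
Choose a $k$-cube $C_0\subset U$ whose side $h=4^{-k}$ is so small that $N=\ell/h$ is an integer. Put
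\[
v=\lambda hu,\qquad D(x)=g(x+he_1)-g(x)-v .
\]
By the definition of $\lambda$ we have $|D+v|\le|v|$, that is, $|D|^2\le-2\langle D,v\rangle$. Telescoping gives, for $x\in C_0$,
\[
\sum_{i=0}^{N-1}|D(x+ihe_1)|^2\le-2\bigl\langle g(x+\ell e_1)-g(x)-\lambda\ell u,\ \lambda hu\bigr\rangle\le2\lambda\varepsilon Nh^2 .
\]
Averaging over $C_0$, we find $i<N$ such that the mean of $|D|^2$ over $C=C_0+ihe_1$ is at most $2\lambda\varepsilon h^2$. Both $C$ and $C+he_1$ are $k$-cubes.

Suppose that $|D|>\delta h$ at some point of $C$. Since $D$ is $2\operatorname{Lip}(g)$-Lipschitz, $|D|\ge\delta h/2$ on a subcube of $C$ of side $ch$, where $c>0$ depends only on $\delta$, $d$ and $\operatorname{Lip}(g)$. Then $c^d\delta^2/4\le2\lambda\varepsilon$, which is false if $\varepsilon$ was chosen small enough.
\end{proof}

\begin{proposition}\label{obstruction}
A Delone set $X$ that encodes $\rho_*$ is non-rectifiable.
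\end{proposition}

\begin{proof}
Suppose that $f\colon X\to\Z^d$ is a bi-Lipschitz bijection. Extend it coordinatewise to a Lipschitz map $F\colon\R^d\to\R^d$. Implied constants below depend only on $X$ and $F$. Since $f^{-1}$ is Lipschitz and every point of $\R^d$ is within $O(1)$ of $X$,
\begin{equation}\label{coarse}
|x-x'|=O\bigl(|F(x)-F(x')|+1\bigr)\qquad\text{for all }x,x'\in\R^d .
\end{equation}
Take $\varphi_n$ as in \eqref{encode}. The maps $(F\circ\varphi_n-F(z_n))/L_n$ are uniformly Lipschitz and vanish at $0$. By Arzel\`a--Ascoli we may pass to a subsequence that converges uniformly on $[0,1]^d$ to a Lipschitz map $g$.

Fix $\delta\in(0,1)$ and take $C,C',h,v$ from Lemma~\ref{translate}. The cubes $Q=\varphi_n(C)$ and $Q'=\varphi_n(C')$ have side $s=hL_n$, and $Q'=Q+se_1$. Let $w\in\Z^d$ be a lattice point nearest to $L_nv$. For all large $n$ we have $\delta s\ge1$ and, by uniform convergence,
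\begin{equation}\label{shift}
|F(x+se_1)-F(x)-w|\le2\delta s\qquad\text{for all }x\in Q .
\end{equation}

Now consider the permutation $T(x)=f^{-1}(f(x)+w)$ of $X$. For $x\in X\cap Q$, \eqref{shift} says that $|F(x+se_1)-F(Tx)|\le2\delta s$. By \eqref{coarse}, $Tx$ is within $O(\delta s)$ of the point $x+se_1\in Q'$. Since $X$ is uniformly discrete, only $O(\delta s^d)$ of its points lie outside $Q'$ and within $O(\delta s)$ of it. As $T$ is injective,
\[
\#(X\cap Q)\le\#(X\cap Q')+O(\delta s^d).
\]
The same argument with $T^{-1}$ gives this inequality with $Q$ and $Q'$ exchanged. Divide by $L_n^d$ and let $n\to\infty$. By \eqref{encode},
\[
\Bigl|\int_C\rho_*-\int_{C'}\rho_*\Bigr|=O(\delta h^d),
\]
which contradicts \eqref{contrast} when $\delta$ is small.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The critical exponent: proof of Theorem \ref{better}}\label{sharp}

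We keep the catalogue only in $H_n$, and bury $H_n$ a fixed number $t$ of levels deep in the light and dark tiles.

Given $q>1/d$, choose an integer $t\ge1$ so large that $\alpha=q/(t+2)$ satisfies $\alpha dt>1$. Let $m=(2t+1)^{2^d}$ and $K_n=\lceil\kappa n^\alpha\rceil$, where $\kappa\ge2m$ is so large that $\sum_{n\ge1}K_n^{-dt}\le\frac13$. As before, $L_n=K_1\cdots K_n$.

There are now $2t+1$ tiles at level $n$, namely $H_n$ and $A_n^j,B_n^j$ for $1\le j\le t$. We write
\[
A_n=A_n^t,\qquad B_n=B_n^t,\qquad A_n^0=B_n^0=H_n .
\]
At level $0$, the tiles $B_0^1,\dots,B_0^t$ are the two-point unit cube and the others are the one-point unit cube. For $n\ge1$, the $n$-tiles are the following $K_n\times\dots\times K_n$ arrays.
\begin{itemize}
\item For $1\le j\le t$, fill $A_n^j$ with copies of $A_{n-1}$, except for one corner entry, which is $A_{n-1}^{j-1}$. Define $B_n^j$ in the same way from $B_{n-1}$ and $B_{n-1}^{j-1}$.
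\item Fill $H_n$ with $A_{n-1}$ and $B_{n-1}$ by the rule of Section~\ref{tiles}. Then overwrite a corner with the catalogue of all $m$ possible $2\times\dots\times2$ arrays of $(n-1)$-tiles.
\end{itemize}
Define the Delone set $X$ from $A_0\subset A_1\subset\cdots$ as before.

\paragraph{Repetitivity.}
For $j\le n$, the tiles $A_n^j$ and $B_n^j$ contain $H_{n-j}$. Also, each $H_{i+1}$ contains $H_i$. So every $(n+t+1)$-tile contains $H_{n+1}$, and hence every $2\times\dots\times2$ array of $n$-tiles. With $n$ least such that $2r\le L_n$, the argument of Section~\ref{tiles} shows that $R(r)=\sqrt d\,L_{n+t+1}$ is a repetitivity function. For large $r$,
\[
R(r)\le2\sqrt d\,r\,K_{n+t+1}^{\,t+2}=O(rn^q)=O\bigl(r(\log r)^q\bigr).
\]

\paragraph{Encoding.}
For $n<t$, the tile $A_n$ consists of one-point cubes only, so $a_n=1$. For $n\ge t$, expanding the corner entry repeatedly shows that $A_n$ consists of one copy of $H_{n-t}$ and copies of $A_{n-t},\dots,A_{n-1}$. Thus
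\[
a_n\le\max_{i<n}a_i+(L_{n-t}/L_n)^d\le\max_{i<n}a_i+K_{n-t+1}^{-dt}.
\]
By induction $a_n\le1+\sum_{i\ge1}K_i^{-dt}\le\frac43$, and symmetrically $b_n\ge\frac53$. This is \eqref{gap}. Moreover $H_n$ occurs in $X$, inside $A_{n+t}$, the catalogue has a fixed number of entries, and $K_n\to\infty$. So the argument following \eqref{gap} applies unchanged, and $X$ encodes $\rho$. For $\rho=\rho_*$, Proposition~\ref{obstruction} shows that $X$ is non-rectifiable. \qed

\end{document}
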